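\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\Der}{{\rm Der}\,A}
\newcommand{\gl}{g\ell_d}

\begin{document}
\begin{center}
{\LARGE{\bf A short proof of the classification of irreducible
$(A,\Der)$-modules on the $d$-dimensional torus}}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $A$ be the ring of Laurent polynomials in $d$ variables and $\Der$ its
Lie algebra of derivations. A theorem of Eswara Rao says that every
irreducible $(A,\Der)$-module with finite dimensional weight spaces is a
module of tensor fields.

We give a short proof which uses only linear algebra. The earlier proofs first
show that vector fields vanishing to high order at a point act as zero on a
weight space. We avoid this step. The difference between the given action and
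the action on tensor fields takes its values in an eigenspace of a nilpotent
operator for a non-zero eigenvalue, and is therefore zero.
\end{abstract}

\vskip 1cm
\section*{Introduction}

Let $A=\C[t_1^{\pm1},\ldots,t_d^{\pm1}]$. The Lie algebra $\Der$ of vector
fields on the $d$-dimensional torus is the higher rank analogue of the
centerless Virasoro algebra. Its basic representations are the modules of
tensor fields, which Shen (Ref.~7) and Larsson (Ref.~6) attached to
$\gl$-modules. A tensor field can also be multiplied by a function, and the two
actions are related by the Leibniz rule. A space with two such actions is
called an $(A,\Der)$-module. These modules arise in the study of integrable
modules for toroidal Lie algebras (Ref.~5), and they are central to the
classification by Billig and Futorny (Ref.~2) of the irreducible
$\Der$-modules with finite dimensional weight spaces.

Eswara Rao proved in Ref.~4, Theorem (1.9), that an irreducible
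$(A,\Der)$-module with finite dimensional weight spaces is a module of tensor
fields. He lets an auxiliary Lie algebra $T$ act on a weight space, constructs
a chain of ideals $I_k$ of $T$, and shows that every co-finite ideal contains
some $I_k$. Billig (Ref.~1) simplified the proof and also treated
indecomposable modules. His main step, done first for $d=1$ and then
extended to all $d$, is that the structure constants of the module are
polynomials.

The simplest proof known to us is that of Xue and L\"u (Ref.~8, Section 3),
which also covers superalgebras. They factor the associative algebra generated
by $A$ and $\Der$ as the tensor product of a Weyl algebra and the enveloping
algebra of $T$, and describe its irreducible weight modules by means of the
density theorem. They identify $T$ with the algebra $L$ of vector fields
vanishing at $p=(1,\ldots,1)$. In their Lemma 3.7 they show that polynomial
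fields of high order act as zero on a finite dimensional $L$-module, and that
the ideal generated by these fields contains all fields vanishing to high order
at $p$. They then use the grading of the resulting quotient to come down to
order two. The recent extension in Ref.~9 takes the same route.

So each of these proofs establishes, in its own language, that all fields
vanishing to high order at $p$ act as zero. Our point is that this statement is
not needed. The Euler field at $p$ gives a $\gl$-module $M$ on which the
\emph{polynomial} fields vanishing at $p$ act through their linear parts. For a
field with negative powers of the $t_i$, let $Y$ be the field minus its linear
part. We write down a polynomial field $X$, acting nilpotently, such that
$$X(Yw)=\lambda\,Yw \qquad (w\in M)$$
with $\lambda\neq0$. Hence $Yw=0$. Working on the fibre of the module at $p$,
we read off the tensor field action directly. The proof uses no enveloping
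algebra, no auxiliary algebra $T$, no density theorem and no result on the
ideals of $L$. Irreducibility enters only in its last sentence.

Let us say what is borrowed. The use of $L$, of its polynomial subalgebra and
of the Euler field at $p$ comes from Ref.~8. The eigenvalue shifting in Lemma
(2.2) is a standard argument, which in this setting is due to Billig (see
Ref.~4, Lemma (3.2), and Ref.~1, Theorem 3(c)). Passing to the fibre at a point
is also standard (see for example Ref.~3), and the identification of $T$ with
$L$ in Ref.~8 rests on the same idea. The new step is the proof of Proposition
(2.3), which we have not found in the literature. No result of the cited papers
is used in our argument.

\section*{1. Section}

\paragraph*{(1.1)} Let $d\geq1$ and $\Gamma=\Z^d\subset\C^d$, and let
$(u,v)=\sum u_iv_i$ for $u,v\in\C^d$. For $r\in\Gamma$ put
$t^r=t_1^{r_1}\cdots t_d^{r_d}$, and write $r\geq0$ if all $r_i\geq0$. Let
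$\partial_i=\partial/\partial t_i$. The algebra
$\Der=\bigoplus_iA\partial_i$ is spanned by the vector fields
$$D(u,r)=\sum_i u_i\,t^r\,t_i\partial_i \qquad (u\in\C^d,\ r\in\Gamma).$$
They satisfy $D(u,r)(t^m)=(u,m)t^{m+r}$ and
$$[D(u,r),D(v,s)]=D\big((u,s)v-(v,r)u,\ r+s\big). \leqno{(1.2)}$$

\paragraph*{(1.3) Definition} An \emph{$(A,\Der)$-module} is a module $V$ for
the semi-direct sum $A\oplus\Der$ on which $A$ acts as an associative algebra
with unit. Thus $V$ is a module for the ring $A$ and for the Lie algebra
$\Der$, and
$$X(fv)=X(f)\,v+f\,(Xv)\qquad (X\in\Der,\ f\in A,\ v\in V).$$
The \emph{weight space} of weight $\alpha\in\C^d$ is the space of all $v\in V$
such that $D(u,0)v=(u,\alpha)v$ for every $u\in\C^d$.

\paragraph*{(1.4) Definition} (Refs.~6 and 7) Let $E_{ij}$ be the matrix units
of $\gl$. Every finite dimensional irreducible $\gl$-module is of the form
$V(\psi,b)$, where $\psi$ is its highest weight for $s\ell_d$ and $b$ is the
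scalar by which the identity matrix acts. For $\alpha\in\C^d$, the
\emph{module of tensor fields} $F^\alpha(\psi,b)$ is the space
$V(\psi,b)\otimes A$ with the following action, where $w(m)$ stands for
$w\otimes t^m$:
\begin{align*}
t^r\,w(m)&=w(m+r),\\
D(u,r)\,w(m)&=(u,m+\alpha)\,w(m+r)+\Big(\sum_{i,j}u_ir_jE_{ji}w\Big)(m+r).
\end{align*}

\paragraph*{(1.5) Theorem} Let $V$ be an $(A,\Der)$-module whose weight space
of some weight $\alpha$ is non-zero and finite dimensional. Then $V$ has a
submodule isomorphic to $F^\alpha(\psi,b)$ for some $\psi$ and $b$.

In particular, every irreducible $(A,\Der)$-module which is a weight module
with finite dimensional weight spaces is isomorphic to some
$F^\alpha(\psi,b)$.

\medskip
The second assertion is Theorem (1.9) of Ref.~4, whose conditions (1) and (2)
are part of Definition (1.3). Section 2 deals with finite dimensional modules
for the fields vanishing at a point, and the theorem is deduced in Section 3.

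\section*{2. Section}

\paragraph*{(2.1) Notation} Put $p=(1,\ldots,1)$ and $x_i=t_i-1$. Let
$\m\subset A$ be the ideal of functions vanishing at $p$. It is spanned by the
elements $t^r-1$, and $\m^2$ consists of the functions which vanish at $p$
together with their first derivatives. Set
$$L=\bigoplus_i\m\,\partial_i,\qquad L'=\bigoplus_i\m^2\,\partial_i .$$
Call $\sum f_i\partial_i$ \emph{polynomial} if all the $f_i$ lie in
$\C[t_1,\ldots,t_d]=\C[x_1,\ldots,x_d]$. For example, $D(u,r)$ is polynomial
when $r\geq0$. The formula
$$[f\partial_i,g\partial_j]=f(\partial_ig)\partial_j-g(\partial_jf)\partial_i$$
shows that $L$, $L'$ and the polynomial fields are three subalgebras of $\Der$.
Let $N$ be the space of polynomial fields in $L'$. It is spanned by the fields
$x^a\partial_i$ with $a\geq0$ and $|a|=\sum a_j\geq2$.

The fields $x_i\partial_j$ have the same brackets as the matrices $E_{ij}$, so
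we regard $\gl$ as a subalgebra of $L$ by putting $E_{ij}=x_i\partial_j$. The
identity matrix becomes the Euler field $I=\sum x_i\partial_i$, and
$$[I,x^a\partial_i]=(|a|-1)\,x^a\partial_i\qquad (a\geq0).$$

\paragraph*{(2.2) Lemma} Let $U$ be a non-zero finite dimensional $L$-module.
Then every element of $N$ acts nilpotently on $U$, and $U$ contains an
irreducible $\gl$-submodule $M$ with $NM=0$.

\paragraph*{Proof} For real $c$, let $U_c$ be the sum of the generalized
eigenspaces of $I$ on $U$ for the eigenvalues of real part at least $c$. If
$Z\in L$ and $[I,Z]=kZ$, then $(I-\lambda-k)Z=Z(I-\lambda)$ on $U$ for all
$\lambda\in\C$. So $Z$ maps the generalized eigenspace for $\lambda$ into the
one for $\lambda+k$. Therefore
$$\gl\,U_c\subseteq U_c,\qquad N\,U_c\subseteq U_{c+1}.$$
The first assertion follows, since $U_c=U$ for $c\ll0$ and $U_c=0$ for $c\gg0$.
For the second, let $c$ be the largest real part of an eigenvalue of $I$, and
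take any irreducible $\gl$-submodule $M$ of $U_c$. \hfill$\Box$

\paragraph*{(2.3) Proposition} Let $U$ and $M$ be as in Lemma (2.2). For all
$u\in\C^d$, $r\in\Gamma$ and $w\in M$, the element $D(u,r)-D(u,0)$ of $L$
satisfies
$$\big(D(u,r)-D(u,0)\big)\,w=\sum_{i,j}u_ir_jE_{ji}\,w .$$

\paragraph*{Proof} We may assume $r\neq0$. Put
$$Q=D(u,0)+\sum_{i,j}u_ir_j\,x_j\partial_i,\qquad Y=D(u,r)-Q .$$
We have to show that $Yw=0$. The field $Q$ is polynomial. The field $Y$ lies in
$L'$, because its coefficient of $\partial_i$ is
$u_i\big((t^r-1)t_i-\sum_jr_jx_j\big)\in\m^2$.

Choose $s\in\Gamma$ with $s\geq0$ and $r+s\geq0$, and consider the vector field
$$X=(1-t^s)^2D(r,0)=D(r,0)-2D(r,s)+D(r,2s),$$
which lies in $N$. Let $Z=[X,Y]-(r,r)Y$. Then $Z\in L'$, since $X,Y\in L'$.
By (1.2) we have $[D(r,0),D(u,r)]=(r,r)D(u,r)$, and so
$$Z=-2[D(r,s),D(u,r)]+[D(r,2s),D(u,r)]-[X,Q]+(r,r)Q .$$
The first two terms are polynomial by (1.2), as $r+s\geq0$ and $r+2s\geq0$. The
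last two are polynomial because $X$ and $Q$ are. Thus $Z\in N$.

Now $Xw=Zw=0$, and hence
$$X(Yw)=[X,Y]w=(r,r)\,Yw .$$
But $X$ is nilpotent on $U$ by Lemma (2.2), and $(r,r)=\sum r_i^2\neq0$.
Therefore $Yw=0$. \hfill$\Box$

\section*{3. Section}

It remains to apply Section 2 to the fibre of $V$ at $p$ and to lift the result
to the weight spaces. Let $V$ and $\alpha$ be as in Theorem (1.5), and for
$m\in\Gamma$ let $V_m$ be the weight space of weight $m+\alpha$. By (1.2) and
the Leibniz rule, both $D(u,r)$ and $t^r$ map $V_m$ into $V_{m+r}$. So
$\bigoplus_mV_m$ is a submodule, and for the first assertion of the theorem we
may assume that it equals $V$. Put $U=V/\m V$ and let $\pi:V\to U$ be the
projection.

\paragraph*{(3.1) Lemma} (1) $\m V$ is stable under $L$. Thus $U$ is an
$L$-module and $\pi$ commutes with $L$.\\
(2) For each $m\in\Gamma$, the restriction $\pi:V_m\to U$ is bijective.

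\paragraph*{Proof} (1) If $X\in L$ and $f\in\m$, then $X(f)\in\m$, and so
$X(fv)=X(f)v+f(Xv)\in\m V$ for all $v\in V$.

(2) Let $\sigma:V\to V_m$ be the linear map which is multiplication by
$t^{m-n}$ on each $V_n$. Then $v-\sigma(v)\in\m V$ for all $v$, so
$V=V_m+\m V$. Also $\sigma(t^rv)=\sigma(v)$, so $\sigma$ kills $\m V$. As
$\sigma$ is the identity on $V_m$, we get $V_m\cap\m V=0$. \hfill$\Box$

\paragraph*{Proof of Theorem (1.5)} By Lemma (3.1) the $L$-module $U$ has the
same dimension as $V_0$, so it is non-zero and finite dimensional. Choose
$M\subseteq U$ as in Lemma (2.2), say $M\cong V(\psi,b)$. For $w\in M$ and
$m\in\Gamma$, let $w(m)$ be the unique vector of $V_m$ whose image under $\pi$
is $w$.

The vectors $t^rw(m)$ and $D(u,r)w(m)$ lie in $V_{m+r}$, so they are determined
by their images in $U$. The first has image $w$, because $t^r-1\in\m$. By
Proposition (2.3), the second has image
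\begin{align*}
\pi\big(D(u,r)w(m)\big)&=\pi\big(D(u,0)w(m)\big)+\big(D(u,r)-D(u,0)\big)w\\
&=(u,m+\alpha)\,w+\sum_{i,j}u_ir_jE_{ji}\,w .
\end{align*}
Hence the vectors $w(m)$ satisfy both formulas of Definition (1.4), and
$w\otimes t^m\mapsto w(m)$ is a homomorphism $F^\alpha(\psi,b)\to V$ of
$(A,\Der)$-modules. It is injective, since it embeds each $M\otimes t^m$ in
$V_m$. This proves the first assertion. An irreducible weight module with
finite dimensional weight spaces satisfies the hypothesis for each of its
weights $\alpha$, and therefore equals the submodule $F^\alpha(\psi,b)$ just
constructed. \hfill$\Box$

\bigskip
\begin{center}
{\bf REFERENCES}
\end{center}

\noindent Statement numbers quoted from these papers are those of the arXiv
versions.

\begin{enumerate}
\item Y. Billig, Jet modules, Canad. J. Math. 59, 712--729 (2007);
arXiv:math/0412119.

\item Y. Billig and V. Futorny, Classification of irreducible representations
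of Lie algebra of vector fields on a torus, J. Reine Angew. Math. 720, 199--216
(2016).

\item Y. Billig, V. Futorny and J. Nilsson, Representations of Lie algebras of
vector fields on affine varieties, arXiv:1709.08863 (2017).

\item S. Eswara Rao, Partial classification of modules for Lie algebra of
diffeomorphisms of $d$-dimensional torus, J. Math. Phys. 45, 3322--3333 (2004).

\item C. Jiang and D. Meng, Integrable representations for generalized
Virasoro-toroidal Lie algebras, J. Algebra 270, 307--334 (2003).

\item T.A. Larsson, Conformal fields: a class of representations of Vect$(N)$,
Internat. J. Modern Phys. A 7, 6493--6508 (1992).

\item G. Shen, Graded modules of graded Lie algebras of Cartan type (I): mixed
products of modules, Sci. Sinica Ser. A 29, 570--581 (1986).

\item Y. Xue and R. L\"u, Simple weight modules with finite-dimensional weight
spaces over Witt superalgebras, arXiv:2001.04089 (2020).

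\item M. Yousofzadeh, Quasi-Poisson modules and Harish-Chandra $AD$-modules,
arXiv:2605.16950 (2026).
\end{enumerate}

\end{document}
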